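# Thermalization and damping of collective oscillations in the stochastic projected Gross-Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the stochastic projected Gross-Pitaevskii equation (SPGPE) have indicated that its number-conserving scattering term rapidly thermalizes an excited condensate without depleting it. We derive such behavior from the equation, with the projector retained in the scattering potential. We prove that scattering alone drives every initial field exponentially to the canonical ensemble, for any cutoff and repulsive interaction. For the full nonlinear SPGPE we prove a sharp upper bound on the lifetime of density oscillations, valid at any amplitude and temperature. In the low-temperature limit, and below an energy threshold, we show that the relaxation leaves the condensate undepleted at all times. We also obtain the damping rate of every Thomas-Fermi mode of an arbitrary harmonic trap in closed form, and identify the parameter that decides whether scattering or growth dominates.

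## I. Introduction

The SPGPE of Gardiner and Davis [1] treats the highly occupied modes of a Bose gas as a classical field coupled to a thermal reservoir. The coupling has a growth part, which exchanges atoms, and a scattering part, which exchanges only energy. Rooney, Blakie and Bradley [2,3] gave the first implementation containing both. They simulated a large breathing oscillation in a spherical trap and found that scattering restored equilibrium much faster than growth, with little loss of condensate, although the two coefficients were similar. They also stated, without proof, that scattering alone samples the canonical ensemble, and that without noise it takes any field to the ground state.

Later analytic work has used linearization or a reduced set of coordinates. McDonald *et al.* [4] derived stochastic Ehrenfest relations and applied them to center-of-mass motion in a prolate trap. Mehdi *et al.* [5] treated vortices. Krause and Bradley showed that scattering dominates in the linearized homogeneous gas [6], and recently gave a general variational reduction [7]. The damping of trapped modes by atom exchange was calculated earlier by Williams and Griffin [8]. On the rigorous side, Hannani and Olla [9] proved thermalization of a lattice nonlinear Schrödinger equation in a different number-conserving bath. We know of no proof that the scattering SPGPE thermalizes, and of no nonperturbative estimate of how quickly it damps an oscillation.

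This work supplies both. The estimate adapts the idea that entropy production bounds irreversible currents, which Dechant and Sasa [10] developed for Langevin systems. Here the relevant current is the rate of change of the atomic density, and the resulting bound is Bose enhanced.

Section II sets out the formalism and gives three theorems, which involve no approximation to the equation of motion. Section III applies them to the breathing mode and calculates the rates of all hydrodynamic modes, using approximations stated there. The longer derivations are in the Appendices.

## II. SPGPE formalism

### A. Equation of motion

We set $\hbar=m=k_B=1$ and $\beta=1/T$. The trap is harmonic, with arbitrary frequencies $\omega_i$. The field $\psi$ lies in the span $\mathcal C$ of the $d$ real oscillator modes $\phi_n$ with energy at most $\epsilon_{\rm cut}$, and $\mathcal P$ projects onto $\mathcal C$. Write $\rho=|\psi|^2$ and $\mathcal L\psi=(H_{\rm sp}+u\rho)\psi$, where $H_{\rm sp}$ is the single-particle Hamiltonian and $u=4\pi a\ge0$. The energy and atom number are

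$$E=\int\Big(\psi^*H_{\rm sp}\psi+\frac u2\rho^2\Big),\qquad N=\int\rho ,$$

and $K=E-\mu N$. In Stratonovich form the SPGPE is

$$d\psi=\mathcal P\big\{-i\mathcal L\psi\,dt+\bar\gamma(\mu-\mathcal L)\psi\,dt+dW_\gamma-iV_M\psi\,dt+i\psi\,dW_M\big\}.\tag{1}$$

The complex growth noise has variance $2\bar\gamma T\,dt$ in each mode. If $\bar\gamma>0$ we assume $u>0$. The real scattering noise has correlation $2M(\mathbf r-\mathbf r')\,dt$, and its kernel defines an inner product on real functions,

$$(f,g)_M=\int f\,(M*g)=\mathcal M\int d^3k\,\frac{\tilde f^*\tilde g}{|\mathbf k|},\qquad \beta\mathcal M=16\pi a^2n_c .\tag{2}$$

The Fourier transform is unitary, and $n_c=[e^{\beta(\epsilon_{\rm cut}-\mu)}-1]^{-1}$. We assume only that $\mathcal M>0$, so that $\mathcal M$ may also be varied independently of $u$. As in Ref. [2], the *scattering SPGPE* is Eq. (1) with $\bar\gamma=0$, and its *quiet* form also omits $dW_M$.

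### B. The scattering potential

The master equation of Ref. [1] couples the reservoir to the commutator of the density with the projected Hamiltonian [see Eqs. (67) and (76) there]. The classical counterpart is

$$V_M=\beta\,M*\dot\rho_H,\qquad \dot\rho_H\equiv2\,{\rm Im}(\psi^*\mathcal P\mathcal L\psi),\tag{3}$$

where $\dot\rho_H$ is the rate of change of the density under the Hamiltonian term. We use this form. Reference [2] writes $-\nabla\cdot\mathbf j$ in place of $\dot\rho_H$, with $\mathbf j={\rm Im}\,\psi^*\nabla\psi$. The two are related by

$$\dot\rho_H=-\nabla\cdot\mathbf j-2u\,{\rm Im}\big[\psi^*(1-\mathcal P)(\rho\psi)\big].$$

The last term vanishes for an ideal gas and is otherwise a cutoff correction, of the kind examined in Ref. [4].

The correction must be kept in exact statements. For a real function $A(\mathbf r)$, let $X_A$ denote the derivative along the flow $\psi\to e^{i\kappa\mathcal PA\mathcal P}\psi$. Then

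$$J_A\equiv X_AE=2\,{\rm Re}\langle\mathcal P\mathcal L\psi|iA\psi\rangle=\int A\,\dot\rho_H .\tag{4}$$

Quiet evolution therefore gives $\dot E=-\int V_M\dot\rho_H$, which with Eq. (3) is

$$\dot E=-\beta\|\dot\rho_H\|_M^2\le0 .\tag{5}$$

With $-\nabla\cdot\mathbf j$ this sign can fail. Keep only the ground mode and the first excited mode along the weakest axis, of frequency $\omega$, with amplitudes $c_0$ real and $c_1$ imaginary. Direct substitution gives

$$\dot\rho_H=\Big[1-\frac{u}{4\omega}\big(2|c_0|^2-|c_1|^2\big)\int\phi_0^4\Big](-\nabla\cdot\mathbf j).$$

When the bracket is negative, the potential built from $-\nabla\cdot\mathbf j$ raises the energy.

### C. Generator and equilibrium

The densities $\rho$ and $\dot\rho_H$ lie in the finite-dimensional real space $\mathcal D$ spanned by the products $\phi_m\phi_n$. Choose a basis $g_j$ of $\mathcal D$ that is orthonormal in Eq. (2), and put

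$$v_j=M*g_j,\qquad B_j=\mathcal Pv_j\mathcal P,\qquad X_j=X_{v_j}.$$

For $f,g\in\mathcal D$ we have $\sum_j(\int v_jf)(\int v_jg)=(f,g)_M$ and $M*f=\sum_jv_j\int v_jf$. The scattering terms of Eq. (1) are therefore exactly

$$d\psi|_M=\sum_j iB_j\psi\,\big(-\beta X_jK\,dt+\sqrt2\,dw_j\big),$$

with independent Wiener processes $w_j$.

The growth terms have the same structure. Their vector fields $Y_k$ are $\sqrt{\bar\gamma T/2}$ times the derivatives with respect to the real and imaginary parts of the mode amplitudes. With $X_H$ the Hamiltonian vector field, the generator of Eq. (1) is

$$\mathcal G=X_H+\sum_j(X_j-\beta X_jK)X_j+\sum_k(Y_k-\beta Y_kK)Y_k .\tag{6}$$

All these vector fields are divergence free, and $X_H$ and the $X_j$ conserve $N$. Let $\pi\propto e^{-\beta K}$ be the Gibbs ensemble, taken on a sphere of fixed $N$ if $\bar\gamma=0$ and on $\mathcal C$ otherwise. The two sums in Eq. (6) are symmetric in $L^2(\pi)$ and $X_H$ is antisymmetric, so $\pi$ is stationary. For $\bar\gamma>0$ the quartic energy gives $\mathcal GN\le C-cN^2$ with $c>0$, and $\mathcal G(1+N)^k$ is bounded above for every $k$. Solutions are thus global, and finite moments of $N$ stay finite.

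### D. Thermalization by scattering

Stationarity of $\pi$ does not imply that it is reached. The scattering noise is degenerate: at a real field, it moves only the imaginary part of $\psi$.

Call $\psi$ a *stationary state* if $\mathcal P\mathcal L\psi=\lambda\psi$ for some real $\lambda$. At fixed $N$ these states have finitely many energies, because they are the critical points of a polynomial on a sphere. Let $E_G$ be the lowest of these energies and $E_1$ the next, with $E_1=\infty$ if there is no other.

**Theorem 1.** *Let $\bar\gamma=0$, and fix any cutoff, $u\ge0$, and $N,T,\mathcal M>0$.*

*(a) There are $C,\nu>0$ such that, for every initial field, the distribution of $\psi(t)$ is within $Ce^{-\nu t}$ of the canonical ensemble in total variation.*

*(b) Every quiet trajectory approaches the set of stationary states. If its initial energy is below $E_1$, it approaches the set of ground states.*

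The proof is in Appendix A. The conclusion of (b) cannot be strengthened to convergence of all fields to the ground state, since excited stationary states have $V_M=0$ and only rotate in phase.

The proof of (a) uses the drift only to identify the limit. The equation written with $-\nabla\cdot\mathbf j$ therefore also converges exponentially to a unique stationary ensemble, though we do not claim that this ensemble is canonical.

### E. A bound on the lifetime of oscillations

We now allow any $\bar\gamma\ge0$. Let the ensemble at time $t$ have density $f_t$ relative to $\pi$, and write $\langle\cdot\rangle_t$ for its averages. Its excess free energy is

$$\Delta F(t)=T\int f_t\ln f_t\,d\pi .$$

If an equilibrium ensemble is kicked by a unitary map of $\mathcal C$, its entropy is unchanged, so $\Delta F(0)$ is the mean work done by the kick.

For a real function $A$, define

$$\|A\|_{1/2}^2=\int d^3k\,|\mathbf k||\tilde A|^2,\qquad I_A=X_AJ_A .$$

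Apart from cutoff terms, $J_A=\int\mathbf j\cdot\nabla A$ is a collective current and $I_A=\int\rho|\nabla A|^2$ is its inertia. In equilibrium $\langle J_A\rangle=0$ and $\langle J_A^2\rangle=T\langle I_A\rangle$.

**Theorem 2.** *Suppose that the initial ensemble has finite $\Delta F$ and finite moments of $N$. Then, for all $t$,*

$$\beta\int_0^t\big\|\langle\dot\rho_H\rangle_s\big\|_M^2\,ds\le\Delta F(0)-\Delta F(t).\tag{7}$$

*For every $A$ with $\|A\|_{1/2}<\infty$ and $J_A\not\equiv0$,*

$$\int_0^\infty\langle J_A\rangle_t^2\,dt\le\frac{\|A\|_{1/2}^2}{\beta\mathcal M}\,\Delta F(0),\tag{8}$$

$$\int_0^\infty\frac{\big(\langle J_A^2\rangle_t-T\langle I_A\rangle_t\big)^2}{\langle J_A^2\rangle_t}\,dt\le\frac{\|A\|_{1/2}^2}{\beta\mathcal M}\,\Delta F(0).\tag{9}$$

*Proof.* Suppose first that $f_0$ is bounded above and away from zero. Appendix B gives the dissipation inequality

$$\int_0^t\mathcal I(s)\,ds\le\beta\big[\Delta F(0)-\Delta F(t)\big],\qquad \mathcal I(s)=\sum_j\big\langle(X_j\ln f_s)^2\big\rangle_s .\tag{10}$$

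Each $X_A$ generates a rotation of every sphere of fixed $N$. Integrating by parts on these spheres, we find for any polynomial observable $h$ that

$$\langle\beta hJ_A-X_Ah\rangle=\langle h\,X_A\ln f\rangle .\tag{11}$$

Take $h=1$ and $A=v_j$, square, and sum over $j$. The Cauchy-Schwarz inequality gives $\beta^2\|\langle\dot\rho_H\rangle\|_M^2\le\mathcal I$, which proves Eq. (7).

For general $A$, expansion in the basis $g_j$ gives $X_A=\sum_j\alpha_jX_j$ with $\alpha_j=\int Ag_j$. By Cauchy-Schwarz in Fourier space,

$$\sum_j\alpha_j^2=\sup_{g\in\mathcal D}\frac{(\int Ag)^2}{\|g\|_M^2}\le\frac{\|A\|_{1/2}^2}{\mathcal M}.$$

Equation (11) then yields

$$\langle\beta hJ_A-X_Ah\rangle^2\le\langle h^2\rangle\,\frac{\|A\|_{1/2}^2}{\mathcal M}\,\mathcal I .$$

The choices $h=1$ and $h=J_A$, together with Eq. (10), give Eqs. (8) and (9). Appendix B removes the restriction on $f_0$. ∎

The constants in these bounds do not involve the amplitude, the growth rate or the number of modes. The interaction, temperature and cutoff enter them only through $\beta\mathcal M$.

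Equation (9) rules out a spurious form of damping. The ensemble mean could vanish merely because trajectories lose phase with one another while each continues to oscillate. The integrand of Eq. (9), however, is at least $\langle J_A^2\rangle/4$ whenever $\langle J_A^2\rangle\ge2T\langle I_A\rangle$. Oscillations above the thermal level therefore cannot persist in individual trajectories either.

To express Eq. (7) as a lifetime, suppose that $\langle\dot\rho_H\rangle_0\ne0$ and define

$$\tau\equiv\frac{\int_0^\infty\|\langle\dot\rho_H\rangle_t\|_M^2\,dt}{\|\langle\dot\rho_H\rangle_0\|_M^2}\le\frac{T\,\Delta F(0)}{\|\langle\dot\rho_H\rangle_0\|_M^2}.\tag{12}$$

A weakly damped signal $e^{-\Gamma t}\cos\Omega t$ has $\tau\simeq1/4\Gamma$. For any signal, the total time spent above a fraction $\eta$ of the initial amplitude is at most $\tau/\eta^2$. For a given motion per atom, $\Delta F\propto N$ and $\|\dot\rho_H\|_M^2\propto N^2$. The bound therefore scales as $1/N$, which is the Bose enhancement.

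### F. Low temperatures: sharpness and absence of depletion

Let $N_0(t)$ be the condensate number, defined as the largest eigenvalue of $\langle\psi(\mathbf r)\psi^*(\mathbf r')\rangle_t$. We take $T\to0$ with $\beta\mathcal M$, $N$, $u$ and the cutoff fixed. After rescaling $\psi$, this is the limit $T/N\to0$ at fixed $uN$ and $\beta\mathcal MN$.

**Theorem 3.** *Let $\bar\gamma=0$, and suppose that the ground state $\psi_G$ is unique up to a phase, as it is for $u=0$. Kick the equilibrium ensemble with a unitary $U$ such that $E(U\psi_G)<E_1$, and let $\psi_q(t)$ be the quiet trajectory starting at $U\psi_G$. Then, as $T\to0$,*

$$\Delta F(t)\to E(\psi_q(t))-E_G,\qquad N_0(t)/N\to1,$$

*uniformly for $0\le t<\infty$. Both sides of Eq. (7) have the same limit, also for $t=\infty$, so its constant is optimal.*

*Proof.* As $T\to0$, the ensemble $\pi$ concentrates on the circle $e^{i\alpha}\psi_G$, so $\Delta F(0)\to E(U\psi_G)-E_G$. The noise strength $\mathcal M$ vanishes while the drift is fixed. On bounded time intervals the trajectories therefore converge uniformly in probability to $\psi_q$, up to a phase. Equations (7) and (5) then give

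$$\limsup_{T\to0}\Delta F(t)\le E(\psi_q(t))-E_G .$$

For the opposite inequality, let $Z$ be the average of $e^{-\beta E}$ over the sphere. The entropy relative to the uniform distribution is nonnegative, so

$$\Delta F(t)\ge\langle E\rangle_t+T\ln Z,\qquad T\ln Z\to-E_G .\tag{13}$$

This proves convergence of $\Delta F$, and equality in the limit of Eq. (7), on bounded intervals. Now $\Delta F$ is nonnegative and nonincreasing, and its limit tends to zero by Theorem 1(b). Both statements therefore extend to all times.

On bounded intervals, $N_0/N\to1$ because the ensemble concentrates on the phase orbit of $\psi_q(t)$. For later times, Eq. (13) makes $\langle E\rangle_t-E_G$ uniformly small. By compactness and uniqueness of the minimizer, the ensemble then lies near the ground-state circle with high probability, and again $N_0/N$ is close to one. ∎

## III. Breathing mode decay

### A. Arbitrary amplitude

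Imprint the phase $\kappa r^2/2$ on an equilibrium gas, whose mean density $\rho$ contains $N$ atoms and has mean square radius $\bar r^2$. Equation (12) holds exactly for the projected kick. To evaluate its right side we neglect cutoff terms in the initial state, as is appropriate when the condensate dominates and is well inside the cutoff. Then

$$\Delta F(0)=\tfrac12\kappa^2N\bar r^2,\qquad\langle\dot\rho_H\rangle_0=-\kappa\nabla\cdot(\mathbf r\rho).$$

Appendix C proves that every density satisfies

$$\|\nabla\cdot(\mathbf r\rho)\|_M^2\ge\frac{\mathcal MN^2}{\pi^2\bar r^2}.\tag{14}$$

The amplitude $\kappa$ cancels in Eq. (12). Restoring units, we obtain

$$\tau\le\frac{\pi}{32}\,\frac{m\,\bar r^4}{\hbar\,a^2n_cN}.\tag{15}$$

No approximation has been made to the evolution after the kick. In particular, it need not be radial or linear.

### B. Rates of all hydrodynamic modes

We next consider small oscillations of a Thomas-Fermi condensate, neglecting quantum pressure, the cutoff and thermal fluctuations of the field. The equilibrium density is $\rho_0=(\mu/u)(1-s^2)$, where $s_i=r_i/R_i$ and $R_i=\sqrt{2\mu}/\omega_i$. The linearized equations for the density and phase are

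$$\partial_t\delta\rho=-\nabla\cdot(\rho_0\nabla\theta)-2\bar\gamma u\rho_0\,\delta\rho,\qquad\partial_t\theta=-u\,\delta\rho+\beta M*\nabla\cdot(\rho_0\nabla\theta).$$

To first order in the damping they reduce to

$$\partial_t^2\delta\rho+\mathcal S\,\delta\rho+\frac\beta u\,\mathcal S\,(M*\partial_t\delta\rho)+2\bar\gamma u\rho_0\,\partial_t\delta\rho=0,$$

where $\mathcal S=-\frac12\sum_i\omega_i^2\partial_{s_i}(1-s^2)\partial_{s_i}$ is the usual hydrodynamic operator [11].

Let $\mathcal Sf=\Omega^2f$, with $f$ real and the frequency nondegenerate, or degenerate only by symmetry. Since $\mathcal S$ is symmetric, first-order perturbation theory gives the amplitude decay rate $\Gamma_M+\Gamma_\gamma$, where

$$\Gamma_M=\frac{\beta\Omega^2}{2u}\,\frac{\|f\|_M^2}{\int f^2},\qquad\Gamma_\gamma=\bar\gamma\mu\,\frac{\int(1-s^2)f^2}{\int f^2}.\tag{16}$$

The second expression has the form found in Ref. [8].

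The operator $\mathcal S$ does not raise the degree of a polynomial. Each mode can therefore be chosen to be a polynomial of some degree $p\ge1$, orthogonal on the unit ball to all polynomials of lower degree. As Appendix C shows, this property alone fixes both integrals in terms of the surface values $f(\mathbf n)$, $|\mathbf n|=1$:

$$\Gamma_M=\frac2\pi\,a\,n_c\,\Omega^2R_f\,\frac{2p+3}{(p+1)(p+2)},\tag{17}$$

$$\Gamma_\gamma=\frac{\bar\gamma\mu}2\sum_lw_l\Big[1-\frac{(2l+1)^2}{(2p+1)(2p+5)}\Big].\tag{18}$$

Here $w_l$ is the fraction of $\oint f^2$ carried by spherical harmonics of order $l$, and

$$R_f=\frac{\oint f^2\,\big(\sum_in_i^2/R_i^2\big)^{-1/2}}{\oint f^2}$$

lies between the smallest and largest Thomas-Fermi radii. In a spherical trap $R_f=R$ and $\Omega^2=\omega^2[p(p+3)-l(l+1)]/2$.

### C. Comparison of scattering and growth

In a spherical trap the ratio of the two rates is a pure number times

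$$\Lambda=\frac{a\,n_c}{\bar\gamma R}.$$

| Mode | $(p,l)$ | $\pi\Gamma_M/(an_c\omega^2R)$ | $\Gamma_\gamma/\bar\gamma\mu$ | $\Gamma_M/\Gamma_\gamma$ |
|---|---|---|---|---|
| Dipole | (1,1) | 5/3 | 2/7 | $35\Lambda/3\pi$ |
| Quadrupole | (2,2) | 7/3 | 2/9 | $21\Lambda/\pi$ |
| Breathing | (2,0) | 35/6 | 22/45 | $525\Lambda/22\pi$ |

For a general trap, comparison of $\mathcal S$ with the isotropic operator of frequency $\omega_{\min}$ gives $\Omega^2\ge p\,\omega_{\min}^2$. We also have $p(2p+3)/[(p+1)(p+2)]\ge5/6$ and $\Gamma_\gamma\le\bar\gamma\mu/2$. Every mode therefore obeys

$$\frac{\Gamma_M}{\Gamma_\gamma}\ge\frac{20}{3\pi}\,\frac{a\,n_cR_{\min}}{\bar\gamma R_{\max}^2}.\tag{19}$$

Since $\bar\gamma$ is of order $8a^2/\lambda_{dB}^2$, with $\lambda_{dB}$ the thermal wavelength [2], the controlling parameter is $\Lambda\sim n_c\lambda_{dB}^2/8aR$. Scattering dominates all hydrodynamic modes of a nearly spherical cloud when $\Lambda\gg1$. Growth takes over for the lowest modes when the cloud is so large that $\Lambda\ll1$.

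In oscillator units, Ref. [2] used $\beta\mathcal M=2.7\times10^{-4}$, $\bar\gamma=1.5\times10^{-4}$, $\mu=4.8$ and $1.22\times10^4$ condensate atoms. These values give $R\approx3.1$, $u\approx0.020$ and $\Lambda\approx7.4$. For the breathing mode we find

$$\Gamma_M\approx0.02\,\omega,\qquad\Gamma_M/\Gamma_\gamma\approx56 .$$

The numbers are only indicative, because $\mu=4.8$ is at the edge of the Thomas-Fermi regime. They nevertheless explain how coefficients that differ by less than a factor of two can produce widely separated time scales.

The breathing rate also tests Eq. (15). With $\bar r^2=3R^2/7$ and $N=4\pi\omega^2R^5/15u$, the bound exceeds $1/4\Gamma_M$ by the factor $225/112$. A bound that holds at every amplitude is thus within about a factor of two of the linear result.

## IV. Conclusions

The scattering term of the SPGPE thermalizes the field exponentially on its own, and in the full equation it limits the lifetime of every density oscillation through Eqs. (7)–(9). At low temperature, under the hypotheses of Theorem 3, the first of these bounds is attained and the condensate stays undepleted throughout. Equations (17)–(19) extend the comparison of scattering and growth from one simulated mode to all hydrodynamic modes of every harmonic trap.

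These results have limits. The rate $\nu$ in Theorem 1 is not explicit and may depend on the cutoff. The explicit bounds concern density oscillations in ensembles of finite free energy. The rates of Sec. III omit Landau damping by thermal modes below the cutoff. Finally, the reservoir is static, so the dipole rate applies when the thermal cloud does not move with the condensate [4].

## Appendix A: Proof of Theorem 1

### 1. The noise generates all unitary transformations

Let $\mathfrak g$ be the real Lie algebra generated by the matrices $iB_j$. We show that $\mathfrak g=\mathfrak u(\mathcal C)$, the algebra of all anti-Hermitian operators on $\mathcal C$.

The functionals $f\mapsto\int v_jf$ form a basis of the dual of $\mathcal D$, so evaluation at any point $\mathbf r$ is a real combination of them. Hence $\mathfrak g$ contains $i|\delta_{\mathbf r}\rangle\langle\delta_{\mathbf r}|$, where $\delta_{\mathbf r}=\sum_n\phi_n(\mathbf r)\phi_n\ne0$. In particular, it contains $\mathfrak u(W)$ for a one-dimensional subspace $W$.

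Suppose that $\mathfrak g\supset\mathfrak u(W)$ for some nonzero proper subspace $W$. Choose nonzero $w\in W$ and $z\in W^\perp$. Both are polynomials times a Gaussian, so $w(\mathbf r)z(\mathbf r)\ne0$ at some point. Since $\langle\delta_{\mathbf r}|w\rangle=w(\mathbf r)$, and likewise for $z$, we have $\delta_{\mathbf r}=\xi+\eta$ with $\xi\in W$ and $\eta\in W^\perp$ both nonzero.

For $\zeta\in W$ define $Q(\zeta)=|\zeta\rangle\langle\eta|-|\eta\rangle\langle\zeta|$. Then

$$\big[i1_W,\;i|\delta_{\mathbf r}\rangle\langle\delta_{\mathbf r}|\big]=-Q(\xi),\qquad[Y,Q(\xi)]=Q(Y\xi)\quad\text{for }Y\in\mathfrak u(W).$$

The vectors $\xi$ and $Y\xi$ span $W$ over the reals, so every $Q(\zeta)$ is in $\mathfrak g$. So is

$$i|\eta\rangle\langle\eta|=i|\delta_{\mathbf r}\rangle\langle\delta_{\mathbf r}|-i|\xi\rangle\langle\xi|-Q(i\xi).$$

Thus $\mathfrak g\supset\mathfrak u(W\oplus\mathbb C\eta)$, and induction on the dimension proves the claim.

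### 2. Exponential convergence

The unitary group acts transitively on the sphere. The $X_j$ and their brackets therefore span the tangent space at every point. By Hörmander's theorem [12], the transition probability has a smooth density $p_t(\psi,\psi')$ for $t>0$.

Products of the exponentials $e^{i\kappa B_j}$ exhaust the unitary group. Replacing the noise by short, strong pulses, we can therefore steer any field arbitrarily close to any other in unit time, whatever the drift. The support theorem [13] states that the diffusion follows such controlled paths, to any accuracy, with positive probability. Hence every nonempty open set is reached at time 1 with positive probability.

Choose open sets $O,O'$ with $p_1\ge c>0$ on $O\times O'$. By continuity and compactness, the probability of being in $O$ at time 1 is bounded below uniformly in the initial field. Thus $p_2(\psi,\psi')\ge c'>0$ for all $\psi$ and all $\psi'\in O'$.

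This is Doeblin's condition. It implies that the total variation distance between any two ensembles shrinks by a fixed factor over each interval of length 2. Taking one of them to be $\pi$ proves (a).

### 3. Quiet evolution

By Eq. (5) and compactness, the limit set of a quiet trajectory consists of trajectories on which $E$ is constant and $\dot\rho_H=0$. On these $V_M=0$, so the evolution is Hamiltonian and $\partial_t\rho=\dot\rho_H=0$.

Write such a trajectory as $\psi(t)=q_t\phi_0$, where $q_t$ is a polynomial. Let $\bar q_t$ be the polynomial with conjugated coefficients. Constancy of $\rho$ means that $q_t\bar q_t$ is a fixed polynomial. By unique factorization, it has only finitely many divisors up to constant factors. Since $N$ is fixed and $q_t$ is continuous in time, $\psi(t)$ can change only by a global phase. It is therefore a stationary state.

If the initial energy is below $E_1$, the limiting energy is a stationary value below $E_1$, and so equals $E_G$. This proves (b).

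## Appendix B: Dissipation of free energy

We use the martingale argument of Fontbona and Jourdain [14]. The adjoint of $\mathcal G$ in $L^2(\pi)$ is obtained by reversing the sign of $X_H$. It generates the time-reversed process $\hat\psi$, and

$$f_t(\psi)=\mathbb E\big[f_0(\hat\psi_t)\,\big|\,\hat\psi_0=\psi\big].$$

Suppose that $0<c\le f_0\le C$. Then $f_t$ obeys the same bounds. It is smooth for $t>0$, by Appendix A if $\bar\gamma=0$ and by ellipticity otherwise.

Start $\hat\psi$ in $\pi$. The process $m_s=f_{t-s}(\hat\psi_s)$ is a bounded martingale, whose quadratic variation grows at the rate $2\sum_j(X_jf)^2+2\sum_k(Y_kf)^2$. Applying Itô's formula to $m\ln m$ and averaging gives

$$\beta\big[\Delta F(0)-\Delta F(t)\big]=\int_0^t\Big[\mathcal I(s)+\sum_k\big\langle(Y_k\ln f_s)^2\big\rangle_s\Big]ds .$$

Dropping the growth contribution gives Eq. (10).

For general $f_0$, apply Eqs. (7)–(9) to the normalized densities $f_0^{(n)}\propto\min(f_0,n)+1/n$. For large $n$ these are bounded by $2(f_0+1)$. Dominated convergence shows that their initial free energies converge, as do the averages of polynomial observables at each time. Fatou's lemma in the time integrals, and lower semicontinuity of $\Delta F(t)$, give Eqs. (7)–(9) for $f_0$.

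## Appendix C: Fourier integrals

### 1. Proof of Eq. (14)

Let $\chi(k)=N^{-1}\int\rho\,\sin(kr)/kr$ be the angular average of the normalized Fourier transform of $\rho$. The transform of $\nabla\cdot(\mathbf r\rho)$ is $-k\,\partial_k\tilde\rho$. Cauchy-Schwarz in the angles therefore gives

$$\|\nabla\cdot(\mathbf r\rho)\|_M^2\ge\frac{\mathcal MN^2}{2\pi^2}\int_0^\infty k^3\chi'^2\,dk .$$

Put $k_0^2=3/\bar r^2$. Since $\sin x/x\ge1-x^2/6$, we have $\chi\ge1-k^2/2k_0^2$. Also $\chi\to0$ as $k\to\infty$. With $w(k)=\min(k^4/k_0^2,\,k_0^2)$,

$$-\int_0^\infty w\chi'\,dk=\int_0^{k_0}w'\chi\,dk\ge\frac{2k_0^2}3,\qquad\int_0^\infty\frac{w^2}{k^3}\,dk=\frac{2k_0^2}3 .$$

A second use of Cauchy-Schwarz gives $\int k^3\chi'^2dk\ge2k_0^2/3=2/\bar r^2$, which proves Eq. (14).

### 2. Hydrodynamic modes

The polynomials of degree $p$ that are orthogonal on the unit ball to all lower degrees are spanned by the Zernike functions

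$$s^lP_n^{(0,\,l+1/2)}(2s^2-1)\,Y_{lm}(\hat{\mathbf s}),\qquad2n+l=p .$$

Their radial parts equal 1 at $s=1$. The classical Zernike-Nijboer integral, in terms of spherical Bessel functions, is

$$\int_0^1s^{l+2}P_n^{(0,\,l+1/2)}(2s^2-1)\,j_l(qs)\,ds=(-1)^n\,\frac{j_{p+1}(q)}q .$$

The plane-wave expansion supplies a factor $(-i)^l$, and $(-i)^l(-1)^n=(-i)^p$ does not depend on $l$. Every mode of degree $p$ therefore satisfies

$$\int_{s<1}e^{-iq\,\mathbf n\cdot\mathbf s}f(\mathbf s)\,d^3s=4\pi(-i)^p\,\frac{j_{p+1}(q)}q\,f(\mathbf n).$$

The physical wave vector has magnitude $|\mathbf k|=q\,(\sum_in_i^2/R_i^2)^{1/2}$, so the radial and angular integrals separate. The radial ones are of Weber-Schafheitlin type [15]:

$$\int_0^\infty j_{p+1}^2\,\frac{dq}q=\frac1{2(p+1)(p+2)},\qquad\int_0^\infty j_{p+1}^2\,dq=\frac\pi{2(2p+3)} .$$

Hence

$$\frac{\|f\|_M^2}{\int f^2}=\frac{\mathcal MR_f\,(2p+3)}{\pi(p+1)(p+2)} .$$

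Inserting this in Eq. (16), with $\beta\mathcal M/u=4an_c$, gives Eq. (17).

The radial part of each Zernike function has squared norm $1/(2p+3)$, independent of $l$. The surface weights $w_l$ are therefore also the weights in the ball. The diagonal coefficient of the Jacobi three-term recurrence [15] gives the mean of $2s^2-1$ in a Zernike function as $(2l+1)^2/[(2p+1)(2p+5)]$. Different $l$ do not mix, and Eq. (18) follows.
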